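\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\err}{\mathfrak{e}}
\newcommand{\Cm}{\mathcal{C}_{-}}
\newcommand{\ind}{\operatorname{ind}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\setlist[enumerate]{label=(\roman*)}

\title{Prescribing Morse scalar curvatures: an explicit flow at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a positive Morse function on a closed manifold of dimension $n\geq5$ and
positive Yamabe invariant, and suppose that $\Delta K\neq0$ at its critical points. By a
theorem of Mayer, which for the sphere goes back to Bahri, the critical points at infinity
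with zero weak limit of the prescribed scalar curvature problem correspond to the non empty
sets of critical points of $K$ with $\Delta K<0$. We give a short proof of this theorem and
of its index formula. The bubbles are moved by one closed formula with one large constant,
and neither the subcritical problem nor a Morse lemma at infinity is used.
\end{abstract}

\begin{center}
{\it Key Words:} scalar curvature, critical points at infinity, pseudo gradient, tower bubbles
\end{center}

\tableofcontents

\section{Introduction}

Palais-Smale sequences for the prescribed scalar curvature problem may concentrate at any
finite collection of points, with any number of bubbles at each of them. Very few of these
configurations stand in the way of lowering the energy. Singling them out and measuring their
effect on the sublevel sets is the purpose of Bahri's theory of critical points at infinity
\cite{B1}.

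The gradient flow is not the right tool for this, since it may lose compactness where a better
flow does not \cite{M2}. One therefore designs a flow by hand. The usual way is to divide the
space of bubble parameters into regions according to the dominant term of the gradient, to
choose a direction in each region and to control all transitions, cf.\ \cite{B2,M,AB}. We show
that for Morse functions in dimension $n\geq5$ one formula serves in all regions at once.

\subsection{Setting}

Let $(M,g_0)$ be a closed connected manifold of dimension $n\geq 5$ with positive Yamabe
invariant. Put
\[
\nu=\frac{n-2}{2},\qquad p=\frac{n+2}{n-2},\qquad c_n=4\,\frac{n-1}{n-2},\qquad
L=-c_n\Delta+R_{g_0}.
\]
Then $\langle u,w\rangle=\int uLw$ is a scalar product on $W^{1,2}(M)$, with norm $\|\cdot\|$.
Let $K>0$ be a smooth Morse function with
\begin{equation}\label{nd}
\Delta K\neq0\quad\text{wherever}\quad\nabla K=0,
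\end{equation}
and let $m(K,x)$ be its Morse index at $x$. Conformal metrics of scalar curvature $K$
correspond, up to scaling, to the critical points of
\[
J(u)=\frac{\|u\|^2}{(\int Ku^{p+1})^{2/(p+1)}}\quad\text{on}\quad
X=\{u\in W^{1,2}(M):u\geq0,\ \|u\|=1\}.
\]
This variational problem is conformally invariant, and so is the sign of $\Delta K$ at a
critical point. Prescribing the $2$-jet of a conformal factor at finitely many points, as in
\cite{LP}, we may assume that the Ricci tensor of $g_0$ vanishes at the critical points of $K$.
As $K$ is Morse, this gives
\begin{equation}\label{gauge}
|\mathrm{Ric}|\lesssim|\nabla K|\quad\text{on }M.
\end{equation}
Here $\lesssim$ and $\simeq$ denote inequality and equality up to positive constant factors.

Fix a symmetric function $r$ on $M\times M$ which equals the distance $d$ near the diagonal
and is smooth and positive off the diagonal. With $r_a=r(a,\cdot)$, the bubble of centre $a$
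and width $t>0$ is
\[
\varphi_{a,t}=\Big(\frac{4n(n-1)}{K(a)}\Big)^{\nu/2}\Big(\frac{t}{t^2+r_a^2}\Big)^{\nu}.
\]
For $q$ bubbles we write $\varphi_i=\varphi_{a_i,t_i}$, $r_i=r_{a_i}$, $K_i=K(a_i)$,
$\nabla K_i=\nabla K(a_i)$ and so on, and
\[
\varepsilon_{ij}=\Big(\frac{t_it_j}{t_i^2+t_j^2+r(a_i,a_j)^2}\Big)^{\nu},\qquad
\varepsilon=\sum_{i\neq j}\varepsilon_{ij},\qquad T=\sum_it_i,\qquad
\mu=\sum_it_i(t_i+|\nabla K_i|).
\]

\subsection{Result and method}

A Palais-Smale sequence with zero weak limit concentrates, along a subsequence, at an unordered
tuple $[x_1,\dots,x_q]$ of points, repetitions allowed, which we call its profile. Let $\Cm$ be
the finite set of those profiles for which $q\geq1$ and $x_1,\dots,x_q$ are \emph{distinct}
critical points of $K$ with $\Delta K(x_i)<0$. The other notions in the following statement
are recalled in Section \ref{s:def}.

\begin{thm}[{\cite[Theorem 2]{M}}]\label{thm}
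Let $(M,g_0)$ and $K$ be as above.
\begin{enumerate}
\item The critical points at infinity of $J$ with zero weak limit are exactly the elements of
$\Cm$. So each non empty set of critical points of $K$ with negative Laplacian carries, up to
scaling, exactly one of them, it has a simple peak at each point, and there are no others.
\item The index of $c=[x_1,\dots,x_q]\in\Cm$ is
\[
\ind(J,c)=(q-1)+\sum_{i=1}^q(n-m(K,x_i)).
\]
\item There is an energy decreasing semi-flow $\Phi$ on $X$ such that every flow line which
tends weakly to zero along a sequence of times converges to an element of $\Cm$, and every
element of $\Cm$ is such a limit.
\end{enumerate}
\end{thm}

Part (i) refers to the flow independent definition of \cite{M}, and part (iii) is the
corresponding statement for Bahri's definition by ends of flow lines. Near a sum of bubbles
$\sum\alpha_i\varphi_i$ our flow is
\begin{equation}\label{flow}
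\dot\alpha_i=\alpha_i-1,\qquad
\frac{\dot a_i}{t_i}=\frac{\nabla K_i}{t_i+|\nabla K_i|},\qquad
\frac{\dot t_i}{t_i}=\Delta K_i+w_i,
\end{equation}
where, for one large constant $A$,
\begin{equation}\label{weights}
w_i=A^{\rho_i}\,\frac{\mu}{\mu+A^{q+1}t_i^2}\qquad\text{and}\qquad
\rho_i=\sum_{l=1}^q\frac{t_l}{t_l+t_i}\in[\tfrac12,q].
\end{equation}
The term $w_i$ widens every bubble with $t_i^2\ll\mu$, and thinner ones faster. Its cost
$w_it_i^2\leq\mu/A$ is negligible. So the smallest width can decrease only when
$t_i^2\simeq\mu$ for all $i$, and this forces the bubbles to sit at distinct critical points.
For the index we let all widths shrink. Near $\Cm$ this lowers the energy to an explicit Morse
function of finitely many variables.

On the sphere the exclusion of tower bubbles by a flow is due to Bahri \cite[Appendix 2]{B2},
see \cite{AB} for half spheres. Mayer \cite{M} treats general manifolds with a flow that
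preserves $X$. He uses five families of cut-off functions and the expansions and gradient
bounds of \cite{MM1}, takes the index from the subcritical solutions of \cite{MM2}, and proves
a Morse lemma at infinity. We need none of these. Beyond textbook material our proofs quote
three classical results: Struwe's decomposition, the non degeneracy of the standard bubble and
the tangency criterion for invariant sets.

Several ideas are borrowed. The coordinates near sums of bubbles are those of Bahri and Coron
\cite{BC}, and the estimates of Section \ref{s:prel} are coarse forms of those in
\cite{B1,MM1}. Weights which grow geometrically with the rank of a bubble come from \cite{B2}
and appear in smoothed form in \cite{M}. From \cite{M} we also take the way of preserving
positivity and orthogonality in Lemma \ref{l:lift}, the observation in Lemma \ref{l:sep} and
the use of a degree in Proposition \ref{p:keep}. What we add is the formula
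\eqref{flow}--\eqref{weights}, the direct computation of the index and the derivation of (i)
by a change of time.

\section{Critical points at infinity}\label{s:def}

As $J$ is constant on rays, we may normalise as we please. Let
\[
I(u)=\frac12\|u\|^2-\frac1{p+1}\int K|u|^{p+1},
\]
and \emph{identify $X$ from now on with $\{u\geq0:u\neq0,\ I'(u)u=0\}$} by radial projection.
On this set $I=\frac1nJ^{n/2}$ and $J'(u)=2\|u\|^{-4/(p+1)}I'(u)$, so we may use $I$ as the
energy. Note that $I''$ is bounded and uniformly continuous on bounded sets. A sequence in $X$
is Palais-Smale if $I$ is bounded and $I'\to0$ along it.

\begin{proposition}[Struwe \cite{St}; for this setting see {\cite[Proposition 3.1]{MM1}}]
\label{p:struwe}
Along a subsequence, a Palais-Smale sequence has the form
$u_\infty+\sum_{i=1}^q\varphi_{a_i,t_i}+o(1)$ in $W^{1,2}$, where $q\geq0$, $u_\infty\geq0$,
$I'(u_\infty)=0$, $a_i\to x_i$ and $T+\varepsilon\to0$.
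\end{proposition}

The weak limit $u_\infty$ together with $[x_1,\dots,x_q]$ is the \emph{profile} of the
subsequence. In \cite{M} a profile with $u_\infty=0$ is written as a multiple of
$\sum K(x_i)^{-\nu/2}\delta_{x_i}$. Let $(PS)_\sigma$ be the set of profiles with limiting
energy $\sigma$. An open set $O\subset X$ is a \emph{neighbourhood} of a set $C$ of profiles if
every Palais-Smale sequence with profile in $C$ lies eventually in $O$. The set $C$ is
\emph{closed} if every other profile has a neighbourhood containing no such sequence.

\begin{definition}\label{d:def}
A locally Lipschitz vector field $G$ is \emph{admissible} if it generates a semi-flow on $X$,
satisfies $I'(u)G(u)\leq0$, and $I'(u)G(u)\to0$ implies $I'(u)\to0$ along sequences of bounded
energy. It is \emph{tame} if in addition it is bounded on every set
$\{I\leq\Lambda,\ \|I'\|\geq1/\Lambda\}$. A \emph{deformation} $\Psi(u,s)$, $s\geq0$, follows
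finitely many admissible fields in turn, each for a time which is a Lipschitz function of the
point where that stage starts, and then a tame field forever.
\end{definition}

\begin{definition}[{\cite[Section 2]{M}}]\label{d:cpi}
A closed set $W\subset X$ is \emph{$\sigma$-reducible} if for every $\gamma>0$ some deformation
takes it into $\{I\leq\sigma+\gamma\}$ in finite time. A closed set $C\subset(PS)_\sigma$ is
\emph{capturing} if for every neighbourhood $O$ of $C$ there is $\gamma>0$ such that every
$\sigma$-reducible $W$ admits a deformation with
\[
\Psi(W,s)\subset O\cup\{I<\sigma-\gamma\}\quad\text{for all large }s.
\]
A capturing set is \emph{strongly critical} if its intersection with every capturing set is
capturing. The \emph{critical points at infinity} are the profiles with $q\geq1$ which belong,
for some $\sigma$, to the minimal strongly critical set $M_\sigma\subset(PS)_\sigma$.

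Such a profile has \emph{index} $m$ if it has a basis of contractible neighbourhoods $O$, free
of critical points, such that for all small $\gamma>0$ the singular homology
$H_k(O\cup\{I<\sigma-\gamma\},\{I<\sigma-\gamma\})$ is $\mathbb Z$ for $k=m$ and zero otherwise.
\end{definition}

\begin{remark}
\begin{enumerate}
\item That there is a unique minimal strongly critical set is shown in \cite{M}. This serves
only to give the definition a meaning, as our arguments apply to any minimal one. They are also
unchanged if capturing sets may contain regular points of $X$, as they may in \cite{M}.
\item No growth condition on the fields is spelled out in \cite{M}. We impose none on the
stages of finite duration. Tameness of the last field, which still lets its speed diverge along
Palais-Smale sequences, is our convention. It is needed only to patch that field in
Lemma \ref{l:patch}.
\end{enumerate}
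\end{remark}

By \cite{Br,Ma}, a locally Lipschitz field $G$ on the closed set $X$ has local forward flow
lines in $X$ if and only if $\operatorname{dist}(u+sG(u),X)=o(s)$ as $s\downarrow0$ for all
$u\in X$. Since $X$ is the intersection of a convex cone with a hypersurface transversal to the
rays, this condition is stable under convex combinations. Let $P_u$ be the projection along $u$
onto the tangent space of that hypersurface. Then $I'(u)P_u\xi=I'(u)\xi$, and $P_u\xi$
satisfies the condition whenever $\xi\geq-Bu$ for some constant $B$. For instance $L^{-1}$
preserves positivity, so $-\nabla I(u)=L^{-1}(Ku^p)-u\geq-u$, and $-P\nabla I$ is a tame field.

\section{Preliminaries}\label{s:prel}

Let $Q(y)=(4n(n-1))^{\nu/2}(1+|y|^2)^{-\nu}$, so that $-c_n\Delta Q=Q^p$ on $\R^n$, and put
$Q_t=t^{-\nu}Q(\cdot/t)$ and $S=\int Q^{p+1}$. As $n\geq5$, we have $\nu>1$ and $Q\in L^2$. The
symbol $\partial$ stands for $t\partial_t$ or for a component of $t\nabla_a$. Note that
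$|\partial\varphi|\lesssim\varphi$ and $(t+r_a)^2\varphi^{p-1}\lesssim1$ for
$\varphi=\varphi_{a,t}$.

\begin{lemma}\label{l:one}
Let $f=L\varphi-K\varphi^p$. As $t\to0$, with $\nabla K$ and $\Delta K$ evaluated at $a$,
\begin{enumerate}
\item $|f|+|\partial f|\lesssim\varphi+|\nabla K|(t+r_a)\varphi^p$, and the
$L^{\frac{2n}{n+2}}$-norm of this function is $O(t^{3/2}+t|\nabla K|)$;
\item up to errors $o(t^2)+O(t^2|\nabla K|)$, and with positive factors $b,b'\simeq1$,
\[
\int f\,t\partial_t\varphi=-b\,t^2\Delta K,\qquad\int f\,t\nabla_a\varphi=-b'\,t\nabla K;
\]
\item $\langle\varphi,t\partial_t\varphi\rangle=O(t^2)$, while
$\langle\varphi,t\nabla_a\varphi\rangle$ and $\int f\varphi$ are $O(t^2+t|\nabla K|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The chain rule gives $L\varphi=K(a)\varphi^p+\beta\varphi$, hence
$f=\beta\varphi-(K-K(a))\varphi^p$, where
\[
\beta=R_{g_0}+c_n\nu\,\frac{\Delta r_a^2-2n}{t^2+r_a^2}
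-c_n\nu(\nu+1)\frac{|\nabla r_a^2|^2-4r_a^2}{(t^2+r_a^2)^2}.
\]
Both numerators are smooth on $M\times M$. The second vanishes near the diagonal, and the first
is $O(|\mathrm{Ric}(a)|r_a^2+r_a^3)$. So $|\partial\beta|\lesssim1$ and, by \eqref{gauge},
$|\beta|\lesssim|\nabla K|+r_a$. As $|K-K(a)|\lesssim|\nabla K|r_a+r_a^2$, the pointwise bound
in (i) follows. For the norm use $\varphi\lesssim t^{3/2}r_a^{-(n+1)/2}$ and scaling.

In (ii) the term $\beta\varphi$ contributes
$O(\int(|\nabla K|+r_a)\varphi^2)=O(t^2|\nabla K|)+o(t^2)$. For the other term use normal
coordinates $y$ on a fixed ball about $a$, whose complement contributes $O(t^n)$. There
\[
\varphi=K(a)^{-\nu/2}Q_t,\qquad t\nabla_a\varphi=-t\nabla_y\varphi+O(t|\nabla K|\varphi),
\qquad d\mathrm{vol}=(1+O(|y|^2))\,dy.
\]
At a cost $O(t^3)$ we replace $(K-K(a))\,d\mathrm{vol}$ by $\kappa(y)\,dy$, where
$\kappa(y)=\nabla K\cdot y+\frac12\nabla^2K(y,y)$. By symmetry
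\[
\int_{\R^n}\kappa\,Q_t^p\,t\partial_tQ_t=\frac{t^2\Delta K}{n(p+1)}\int_{\R^n}|y|^2Q^{p+1},
\qquad
-\int_{\R^n}\kappa\,Q_t^p\,t\nabla_yQ_t=\frac{S}{p+1}\,t\nabla K,
\]
and (ii) follows. The same formulae give (iii), because
$\int Q_t^p\partial_tQ_t=0$ and $\int Q_t^p\nabla_yQ_t=0$.
\end{proof}

\begin{lemma}\label{l:two}
For $i\neq j$ and as $T+\varepsilon\to0$,
\begin{enumerate}
\item $\int\varphi_i^{p+1-\theta}\varphi_j^\theta\lesssim\varepsilon_{ij}^\theta$ for every
fixed $0<\theta<\frac{p+1}2$;
\item $\int\varphi_i\varphi_j=o(t_it_j)$;
\item $e_{ij}=\int K\varphi_i\,t_j\partial_{t_j}(\varphi_j^p)$ is $O(\varepsilon_{ij})$.
Moreover there is $c_0>0$ such that $e_{ij}\geq c_0\varepsilon_{ij}$ eventually, along every
sequence with $t_j=O(t_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D^2=t_i^2+t_j^2+r(a_i,a_j)^2$ and let $\kappa>0$ be a small constant.

(i) Where $t_j+r_j\geq\kappa D$ we have $\varphi_j\lesssim(t_j/D^2)^\nu$, and
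$\int\varphi_i^{p+1-\theta}\lesssim t_i^{\nu\theta}$. Elsewhere $t_i+r_i\gtrsim D$, so this
region contributes at most a multiple of
\[
(t_i/D^2)^{n-\nu\theta}\,t_j^{\nu\theta}D^{n-2\nu\theta}
=\varepsilon_{ij}^\theta\,(t_i/D)^{n-2\nu\theta}\leq\varepsilon_{ij}^\theta .
\]

(ii) We may assume $t_j\leq t_i$, and then $t_j=o(D)$. The functions $\varphi_i/t_i$ and
$\varphi_j/t_j$ are bounded in $L^2$. For large $R$ the second has small norm outside
$B_{Rt_j}(a_j)$, while on this ball the square of the first has integral
$O(R^n(t_j/D)^n(t_i/D)^{n-4})=o(1)$.

(iii) The upper bound follows from (i). If $t_j=O(t_i)$, then again $t_j=o(D)$. The region
$\{r_j\geq\kappa D\}$ contributes at most a multiple of
\[
t_j^{\nu+2}t_i^\nu\int_{r_j\geq\kappa D}r_j^{-n-2}r_i^{2-n}
\lesssim t_j^{\nu+2}t_i^\nu D^{-n}=o(\varepsilon_{ij}).
\]
On its complement $t_j^\nu\varphi_i/\varepsilon_{ij}$ is bounded, and on $B_{Rt_j}(a_j)$ it
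equals $(4n(n-1)/K_i)^{\nu/2}+o(1)$ for each fixed $R$. Now rescale at $a_j$ and use dominated
convergence and $\int t\partial_t(Q_t^p)=\nu t^\nu\int Q^p>0$.
\end{proof}

For $z=(\alpha_i,a_i,t_i)_{i\leq q}$ put $U=U_z=\sum\alpha_i\varphi_i$, and let $\mathcal T_z$
be the span of all $\varphi_i$ and $\partial\varphi_i$. We measure velocities by
$|\dot z|^2=\sum(\dot\alpha_i^2+t_i^{-2}|\dot a_i|^2+t_i^{-2}\dot t_i^2)$. For
$v\perp\mathcal T_z$ we define the size
\[
\omega=|\alpha-1|+T+\varepsilon+\|v\|,\qquad\text{where }|\alpha-1|^2=\sum(\alpha_i-1)^2.
\]
The blow-up of a function $h$ at the $i$-th bubble is $y\mapsto t_i^\nu h(\exp_{a_i}(t_iy))$.

\begin{lemma}\label{l:coord}
For small $\delta$ the map $(z,v)\mapsto u=U_z+v$ on $\{\omega<\delta\}$ is, modulo
permutations of the bubbles, a diffeomorphism onto an open subset of $W^{1,2}$. The inverse
extends to a ball of fixed radius about each point of this set, with $dz$ and $dv$ bounded and
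$\omega$ Lipschitz.
\end{lemma}

\begin{proof}
In local coordinates adapted to $|\dot z|$ the derivatives of $z\mapsto U_z\in W^{1,2}$ up to
order three are bounded. The Gram matrix of the first derivatives is uniformly positive
definite, since different bubbles are asymptotically orthogonal. So the implicit function
theorem solves $u-U_z\perp\mathcal T_z$ uniquely for $z$ near $z_0$ and $u$ near $U_{z_0}$,
with radii and bounds independent of $z_0$. Also $\log t_i$ and $\log\varepsilon_{ij}$ have
bounded differentials.

For injectivity let $\|U_z-U_{z'}\|\to0$ with both sizes tending to zero. Along a subsequence
the blow-up of $U_z$ at its $i$-th bubble tends weakly to $(\lim K_i)^{-\nu/2}Q$. The bubbles
of $z'$ have mutual interactions tending to zero, so at most one of them has a non zero weak
limit under this blow-up. Hence exactly one has, the limits agree, and its parameters are
$o(1)$-close to $(\alpha_i,a_i,t_i)$. By symmetry $z$ and $z'$ have equally many bubbles and are
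$o(1)$-close after a permutation, so local uniqueness applies.
\end{proof}

Let $V_q(\delta)$ be the part of this open set that lies in $X$. From now on $o(\cdot)$ refers
to $\omega\to0$, constants may depend on $q$, and $\err$ denotes any quantity of size
\[
\err=o(T^2+\varepsilon)+O\Big(\sum t_i^2|\nabla K_i|\Big).
\]
In particular $\err=o(\mu+\varepsilon)$.

\begin{lemma}\label{l:exp}
The function $E(z)=I(U_z)$ satisfies, with positive factors $b_j,b_j'\simeq1$,
\begin{align*}
\partial_{\alpha_j}E&=(\alpha_j-\alpha_j^p)\|\varphi_j\|^2+O(\mu+\varepsilon),\\
t_j\nabla_{a_j}E&=-b_j't_j\nabla K_j+O(\varepsilon)+o(\mu),\\
t_j\partial_{t_j}E&=-b_jt_j^2\Delta K_j-\sum_{i\neq j}e_{ij}+\err.
\end{align*}
\end{lemma}

\begin{proof}
With $f_i=L\varphi_i-K\varphi_i^p$ and $N=U^p-\sum(\alpha_i\varphi_i)^p\geq0$ we have for every
$h$
\begin{equation}\label{identity}
I'(U)h=\sum_i(\alpha_i-\alpha_i^p)\langle\varphi_i,h\rangle+\sum_i\alpha_i^p\int f_ih-\int KNh.
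\end{equation}
Take $h=\varphi_j$ or $h=\partial\varphi_j$. The terms with $i=j$ are given by
Lemma \ref{l:one}. For $i\neq j$, Lemma \ref{l:one}(i), the Cauchy--Schwarz inequality and
Lemma \ref{l:two} yield
\[
\int|f_i|\varphi_j\lesssim\int\varphi_i\varphi_j
+\Big(\int\varphi_i\varphi_j\Big)^{1/2}\Big(\int\varphi_i^p\varphi_j\Big)^{1/2}
=o(T^2+\varepsilon).
\]
So $\langle\varphi_i,h\rangle=O(T^2+\varepsilon)$, and this term carries the factor
$\alpha_i-\alpha_i^p=o(1)$. Finally fix $1<\theta<\frac{p+1}2$, so that $\theta<\min(2,p)$. At a
given point let $\varphi_k$ be the largest bubble and $\varphi_l$ the second largest.
Distinguishing $k=j$ and $k\neq j$ we find
\[
\Big|N-p(\alpha_j\varphi_j)^{p-1}\sum_{i\neq j}\alpha_i\varphi_i\Big|\varphi_j
\lesssim\varphi_k^{p-1}\varphi_l^2+\varphi_k\varphi_l^p
\lesssim\varphi_k^{p+1-\theta}\varphi_l^\theta,
\]
and the integral of this is $O(\varepsilon^\theta)$. Hence $\int KNh=O(\varepsilon)$, and for
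$h=t_j\partial_{t_j}\varphi_j$ it equals $\sum_{i\neq j}e_{ij}+o(\varepsilon)$.
\end{proof}

In the same notation $N\lesssim\varphi_k^{p-1}\varphi_l$, so that
$N^{(p+1)/p}\lesssim\varphi_k^p\varphi_l$. With norms in $L^{\frac{2n}{n+2}}$ we get
\begin{equation}\label{dual}
\|N\|^2+\|f_i\|^2+\|\partial f_i\|^2
\lesssim\varepsilon^{\frac{n+2}n}+t_i^3+t_i^2|\nabla K_i|^2=\err.
\end{equation}
By \eqref{identity} and \eqref{dual}, a sequence in $V_q(\delta)$ with $\omega\to0$ is
Palais-Smale with zero weak limit. Conversely, by Proposition \ref{p:struwe} and
Lemma \ref{l:coord}, every Palais-Smale sequence with zero weak limit has a subsequence of this
kind.

\begin{lemma}\label{l:v}
There is $c_1>0$ such that for $u=U+v$
\begin{enumerate}
\item $I'(u)h=O(\|v\|^2)+\err$, if $h\perp\varphi_1,\dots,\varphi_q$ and $\|h\|\lesssim\|v\|$;
\item $I'(u)\psi=I'(U)\psi+O(\|v\|^2)+\err$, if $\psi=\varphi_j$ or $\psi=\partial\varphi_j$;
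\item $I'(u)v\geq c_1\|v\|^2+\err$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{identity} and \eqref{dual} we have $|I'(U)h|\leq\sqrt{\err}\,\|h\|$, and $I''$ is
bounded.

(ii) Since $|\psi|\lesssim U$, we have pointwise
$\big||u|^{p-1}u-U^p-pU^{p-1}v\big||\psi|\lesssim U^{p-1}v^2+|v|^{p+1}$. As $v\perp\psi$,
\[
I'(u)\psi=I'(U)\psi-p\int KU^{p-1}\psi v+O(\|v\|^2).
\]
Now $0\leq(U^{p-1}-(\alpha_j\varphi_j)^{p-1})\alpha_j\varphi_j\leq N$, and by orthogonality
\[
\int K\varphi_j^pv=-\int f_jv,\qquad
p\int K\varphi_j^{p-1}\partial\varphi_j\,v=-\int\partial f_j\,v.
\]
So the remaining integral is at most $\sqrt{\err}\,\|v\|$ by \eqref{dual}.

(iii) We have $I'(u)v=I'(U)v+\|v\|^2-p\int KU^{p-1}v^2+o(\|v\|^2)$, and the first term is
bounded as in (i). The non degeneracy of $Q$, see \cite{Rey,BE}, states that
\[
p\int Q^{p-1}h^2\leq\frac n{n+4}\,c_n\int|\nabla h|^2
\]
for all $h\in\dot W^{1,2}(\R^n)$ orthogonal to $Q$ and to its derivatives under translations
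and dilations. Along a sequence with $\omega\to0$, let $h_i$ be a weak limit of the blow-ups of
$v/\|v\|$ at the $i$-th bubble. It satisfies these orthogonality conditions. Test functions
transplanted to different bubbles are asymptotically orthogonal, so Bessel's inequality gives
$\sum c_n\int|\nabla h_i|^2\leq1$. Moreover $KU^{p-1}-\sum K_i\varphi_i^{p-1}\to0$ in $L^{n/2}$
by Lemma \ref{l:two}(i). Therefore
\[
\frac p{\|v\|^2}\int KU^{p-1}v^2\longrightarrow\sum_ip\int Q^{p-1}h_i^2\leq\frac n{n+4}<1.\qedhere
\]
\end{proof}

\section{Flow construction}

Every bounded movement of the parameters can be carried out within $X$.

\begin{lemma}\label{l:lift}
Let $\dot z$ be a bounded, locally Lipschitz field on the parameter space, symmetric under
permutations. For $B$ large and $\delta$ small there is a bounded, locally Lipschitz field $Z$
on $V_q(\delta)$, with local flow lines in $X$, such that
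\[
I'(u)Z\leq dE(\dot z)-\|v\|^2+\err.
\]
Along $Z$ the centres and widths move exactly as prescribed, and $(\alpha,\|v\|)$ moves with
velocity $(\dot\alpha,-B\|v\|)$ up to a common rescaling.
\end{lemma}

\begin{proof}
Let $U_k$ be the partial derivatives of $U_z$. Differentiating $\langle u-U,U_k\rangle=0$ shows
that the vector $dU(\dot z)+h$ induces the velocity $\dot z$ if and only if
\[
\langle h,U_k\rangle=-\langle v,dU_k(\dot z)\rangle\quad\text{for all }k.
\]
Let $h$ be the solution in $\mathcal T_z$. Then $\|h\|\lesssim\|v\|$, and $h\perp\varphi_i$
because $d\varphi_i(\dot z)\in\mathcal T_z$. As $h-Bv$ solves the same equations, the field
\[
Z=P_u\big(dU(\dot z)+h-Bv\big)
\]
induces the stated velocities. Since $|dU(\dot z)+h|\lesssim U$ pointwise and $-Bv=BU-Bu$, the
vector in brackets is at least $-Bu$ for large $B$. Finally Lemma \ref{l:v} gives
$I'(u)Z\leq dE(\dot z)+(O(1)-c_1B)\|v\|^2+\err$.
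\end{proof}

\begin{lemma}\label{l:sep}
Consider a sequence with $T+\varepsilon\to0$ and $a_i\to x_i$ for all $i$. If $\mu=O(t_i^2)$,
then $\nabla K(x_i)=0$. If also $\mu=O(t_j^2)$ for some $j\neq i$, then $x_i\neq x_j$ and
$\varepsilon_{ij}=o(\mu)$.
\end{lemma}

\begin{proof}
From $t_i|\nabla K_i|\leq\mu$ we get $|\nabla K_i|=O(t_i)$. So $x_i$ is critical and, $K$ being
Morse, $d(a_i,x_i)=O(t_i)$. In the second case $t_i\simeq t_j\simeq\sqrt\mu$, so $x_i=x_j$ would
keep $\varepsilon_{ij}$ away from zero. Thus $x_i\neq x_j$ and
$\varepsilon_{ij}=O(\mu^\nu)=o(\mu)$.
\end{proof}

\begin{proposition}\label{p:energy}
Let $A$ be large, in particular $\sqrt A\geq2\max|\Delta K|$, and let $Z$ be the field which
Lemma \ref{l:lift} associates with \eqref{flow}. Then for small $\delta$
\[
-I'(u)Z\gtrsim|\alpha-1|^2+\mu+\varepsilon+\|v\|^2\gtrsim\omega^2\quad\text{on }V_q(\delta).
\]
\end{proposition}

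\begin{proof}
If $|\nabla K_i|\leq t_i$, then $|\Delta K_i|\gtrsim1$ by \eqref{nd}. So in any case
\[
\frac{t_i|\nabla K_i|^2}{t_i+|\nabla K_i|}+t_i^2(\Delta K_i)^2\gtrsim t_i(t_i+|\nabla K_i|).
\]
As $w_it_i^2\leq\mu/A$, Lemma \ref{l:exp} gives, with $c_2,C_2>0$ independent of $A$,
\begin{equation}\label{dE}
dE(\dot z)\leq-c_2(|\alpha-1|^2+\mu)+C_2\Big(\varepsilon+\frac\mu A\Big)
-\sum_{i\neq j}w_je_{ij}+o(\mu+\varepsilon).
\end{equation}
We claim that for large $A$ every pair $i\neq j$ satisfies
\begin{equation}\label{pair}
w_je_{ij}+w_ie_{ji}\geq\tfrac12c_0\sqrt A\,\varepsilon_{ij}-o(\mu).
\end{equation}
It suffices to check this along sequences for which $t_j\leq t_i$ and the centres, $t_j^2/\mu$
and $t_j/t_i$ converge. If $t_j^2/\mu\not\to0$, then $\varepsilon_{ij}=o(\mu)$ by
Lemma \ref{l:sep}, and \eqref{pair} is trivial. Otherwise $w_j\geq\sqrt A+o(1)$, and
$e_{ij}\geq c_0\varepsilon_{ij}$ by Lemma \ref{l:two}(iii). If $t_j/t_i\not\to0$, the same lemma
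gives $e_{ji}\geq0$. If $t_j/t_i\to0$, then
\[
\rho_j-\rho_i\geq\frac{t_i-t_j}{t_i+t_j}\longrightarrow1,\qquad\text{so}\qquad
w_i|e_{ji}|\lesssim\frac{w_j\varepsilon_{ij}}A.
\]
This proves \eqref{pair}. Inserting it into \eqref{dE} and fixing $A$ large, we obtain
$-dE(\dot z)\gtrsim|\alpha-1|^2+\mu+\varepsilon$. Now apply Lemma \ref{l:lift}.
\end{proof}

Choose $\delta_q>0$ so that Proposition \ref{p:energy} holds on $V_q(4\delta_q)$ and these sets
are pairwise disjoint. This is possible by the end of the proof of Lemma \ref{l:coord}, because
$I\simeq q$ on $V_q$ uniformly in $q$. For the same reason a sublevel set meets only finitely
many of them. The function $\vartheta$, equal to $\min(\omega/\delta_q,3)$ on $V_q(4\delta_q)$
and to $3$ elsewhere, is locally Lipschitz on $X$. As $Z$ is bounded,
\begin{equation}\label{lower}
\|I'\|\gtrsim\omega^2\quad\text{on }V_q(4\delta_q).
\end{equation}
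So $\{\vartheta<3\}$ contains no critical points, and all Palais-Smale sequences in it have
zero weak limit. Let $\chi\in[0,1]$ be a smooth function of $\vartheta$, equal to $1$ for
$\vartheta\leq1$ and to $0$ for $\vartheta\geq2$.

\begin{lemma}\label{l:patch}
If $G$ is tame, then so is $G^\sharp=\chi Z+(1-\chi)G$.
\end{lemma}

\begin{proof}
Local existence, boundedness and the two conditions on $I'(u)G(u)$ pass to the convex
combination, since $I'(u)Z\to0$ implies $\omega\to0$ and hence $I'(u)\to0$. By \eqref{lower}
the field $G^\sharp$ is bounded on $\{\vartheta<3,\ I\leq\Lambda\}$. So in finite time a flow
line crosses $\{2<\vartheta<3\}$ only finitely often. If its life span were finite, it would
therefore end within $\{\vartheta<3\}$, where its speed is bounded, or within
$\{\vartheta>2\}$, where it is a flow line of $G$. In both cases it could be continued.
\end{proof}

We let $\Phi$ be the semi-flow of $(-P\nabla I)^\sharp$.

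\section{Non compact flow lines}

In the next two statements $u(s)$ is a flow line of $G^\sharp$, for any tame $G$.

\begin{lemma}\label{l:stay}
For every $q$ and $\eta>0$ there is $\delta>0$ with the following property. If
$u(0)\in V_q(\delta)$, then $u(s)\in V_q(\eta)$ and $d(a_i(s),a_i(0))<\eta$ for all $i$, as
long as $I(u(s))\geq I(u(0))-2\delta$.
\end{lemma}

\begin{proof}
On $V_q(\delta_q)$ we have $\frac d{ds}\omega^3\lesssim\omega^2\lesssim-\frac d{ds}I$. So
$\omega\lesssim\delta^{1/3}$ on the time interval in question, and on it
$I=\frac Sn\sum K_i^{-\nu}+o(1)$ as $\delta\to0$. By \eqref{flow} each $a_i$ moves forward on a
gradient line of $K$. Thus every $K_i$ is non decreasing, and hence varies by $o(1)$ only. As
$K$ has finitely many critical points, an arc of a gradient line on which $K$ varies by $o(1)$
has diameter $o(1)$.
\end{proof}

\begin{proposition}\label{p:ends}
If $\omega(u(s))\to0$ along a sequence of times tending to infinity, then $u(s)$ converges to an
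element of $\Cm$. That is, $\omega\to0$ and $a_i\to x_i$ as $s\to\infty$, where
$[x_1,\dots,x_q]\in\Cm$.
\end{proposition}

\begin{proof}
The energy converges, so Lemma \ref{l:stay} shows that $\omega\to0$ and that each $a_i$ tends
to some $x_i$. At the first late time at which $\min_it_i$ reaches the value $1/k$, a thinnest
bubble $j$ has $\dot t_j\leq0$. Then $w_j\leq\max|\Delta K|\leq\frac12\sqrt A$, and
\eqref{weights} gives
\[
\mu\leq A^{q+1}t_j^2\leq A^{q+1}t_i^2\quad\text{for all }i.
\]
Letting $k\to\infty$, we see from Lemma \ref{l:sep} that the $x_i$ are distinct critical
points. If $\Delta K(x_i)>0$, then $\dot t_i>0$ eventually, contrary to $t_i\to0$. So
$\Delta K(x_i)<0$ by \eqref{nd}.
\end{proof}

Now fix $c=[x_1,\dots,x_q]\in\Cm$ and let $\sigma$ be its energy. Near $c$ we label the bubbles
so that $a_i$ is close to $x_i$, and we put $\pi(u)=([\alpha],a)$, where $[\alpha]$ is the ray
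through $\alpha$. From $I=\frac1nJ^{n/2}$ we see that, uniformly as $T+\|v\|\to0$,
\begin{equation}\label{limit}
I(u)=F(\pi(u))+o(1),\qquad
F([\alpha],a)=\frac Sn\,
\frac{(\sum K_i^{-\nu}\alpha_i^2)^{n/2}}{(\sum K_i^{-\nu}\alpha_i^{p+1})^{\nu}}.
\end{equation}
For fixed $a$, and since $p>1$, the function $F$ has a non degenerate maximum in the $q-1$
variables $[\alpha]$ at $[1,\dots,1]$, with value $\frac Sn\sum K_i^{-\nu}$. So its Hessian at
$([1,\dots,1],x)$ is block diagonal and non degenerate, of index
\[
m=(q-1)+\sum_i(n-m(K,x_i)).
\]
Choose Morse coordinates $y=(y^-,y^+)$, $y^-\in\R^m$, in which $F=\sigma-|y^-|^2+|y^+|^2$. For
small $\eta$ put
\[
\mathbb B_\eta=\{|y|<\eta\},\qquad
O_\eta=\{u\in V_q(\delta_q):\pi(u)\in\mathbb B_\eta,\ T<\eta,\ \|v\|<\eta|\alpha|\}.
\]
The sets $O_\eta$ form a basis of neighbourhoods of $c$. Their defining inequalities are
invariant under scaling, and every non negative $U_z+v$ satisfying them has a multiple in
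$O_\eta$, with which we identify it. For small $t$ let $\iota_t:\mathbb B_\eta\to O_\eta$ be the
section of $\pi$ with $v=0$ and all widths equal to $t$. Moving first $v$ linearly to $0$, which
preserves positivity, and then the widths linearly to $t$, we get a homotopy from the identity
to $\iota_t\pi$. We call it the linear homotopy. It shows that $O_\eta$ is contractible.

\begin{proposition}\label{p:index}
For small $\eta$ we have
\begin{equation}\label{above}
I(u)-F(\pi(u))\gtrsim T^2+\|v\|^2\quad\text{on }O_\eta,
\end{equation}
and for $0<\gamma<\eta^2$ the group $H_k(O_\eta\cup\{I<\sigma-\gamma\},\{I<\sigma-\gamma\})$ is
$\mathbb Z$ for $k=m$ and zero otherwise.
\end{proposition}

\begin{proof}
Apply Lemma \ref{l:lift} to $\dot\alpha=0$, $\dot a=0$, $\dot t_i=-t_i$. On $O_\eta$ we have
$-\Delta K_i\gtrsim1$, and $\varepsilon$ and $\err$ are $o(T^2)$ as $\eta\to0$. By
Lemma \ref{l:exp} the resulting flow therefore satisfies $-\frac d{ds}I\gtrsim T^2+\|v\|^2$. It
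fixes $\pi$ and multiplies $T$ by $e^{-s}$ and $\|v\|/|\alpha|$ by $e^{-Bs}$. So it stays in
$O_\eta$ for all times, and integration over $[0,\infty)$ together with \eqref{limit} gives
\eqref{above}.

Hence $\pi$ is a map of pairs
\[
\pi:(O_\eta,\,O_\eta\cap\{I<\sigma-\gamma\})\longrightarrow
(\mathbb B_\eta,\,\mathbb B_\eta\cap\{F<\sigma-\gamma\}).
\]
We claim that it induces an isomorphism in homology. As singular chains have compact support,
it suffices to invert $\pi$ up to homotopy on compact pairs. On a compact pair in the target,
$\iota_t$ is a map of pairs for all small $t$ by \eqref{limit}, and $\pi\iota_t=\mathrm{id}$. On
a compact pair in the source, run the above flow for a long time and then apply the linear
homotopy with $t$ small. During the second step $I$ stays as close to $F\circ\pi$ as we wish.
So this is a homotopy of pairs from the inclusion to $\iota_t\pi$, and the claim follows.

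The target pair has the homology of an $m$-disc modulo its boundary. We conclude by excision.
\end{proof}

The proof also shows that the inclusions among the $O_\eta$ induce isomorphisms for small
$\gamma$. Hence no other basis of neighbourhoods can produce a different index.

\begin{proposition}\label{p:keep}
Some flow line of $\Phi$ converges to $c$, and $c$ belongs to every capturing set
$C\subset(PS)_\sigma$.
\end{proposition}

\begin{proof}
Let $\eta$ be small. By \eqref{above}, for small $\gamma>0$ the set
\[
\Sigma=\{u\in O_\eta:y^-=0,\ I(u)\leq\sigma+\gamma\}
\]
lies in $O_{\eta/2}\cap\{I>\sigma\}$. In particular it is closed in $X$. Consider the compact
$m$-disc $W=\iota_t(\{y^+=0,\ |y^-|\leq\kappa\})$. For small $\kappa$ and $t\ll\kappa$ we have
$I\leq\sigma+\gamma$ on $W$ and $I<\sigma$ on $\partial W$. Then
\begin{equation}\label{link}
\Psi(W,s)\cap\Sigma\neq\emptyset\quad\text{for every deformation $\Psi$ and every }s\geq0.
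\end{equation}
Indeed $y^-\circ\pi\circ\Psi$ is defined and continuous on the open subset $\Psi^{-1}(O_\eta)$
of $W\times[0,s]$. Its zero set $\Psi^{-1}(\Sigma)$ is compact and misses
$\partial W\times[0,s]$. So its Brouwer degree at time $s$ equals that at time $0$, which is $1$.

If $\kappa$ and $t$ are small enough, then by Lemma \ref{l:stay} a flow line of $\Phi$ which
starts in $W$ and remains in $\{I\geq\sigma\}$ stays as near to $c$ as we wish. It has
$\int\omega^2ds<\infty$ by Proposition \ref{p:energy}. So it converges to $c$ by
Proposition \ref{p:ends}, and its energy tends to $\sigma$. Such a flow line exists, because the
compact sets $\{u\in W:I(\Phi(u,s))\geq\sigma\}$ are nested and, by \eqref{link}, not empty.

It also follows that $\lim I\leq\sigma$ on every flow line from $W$. By compactness $W$ is
$\sigma$-reducible. If a closed set $C\subset(PS)_\sigma$ does not contain $c$, then
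$X\setminus\overline{O_\eta}$ is a neighbourhood of $C$ for small $\eta$, and \eqref{link} shows
that $C$ is not capturing.
\end{proof}

It remains to discard the other profiles. For this we only have to run the flow faster.

\begin{proposition}\label{p:remove}
Let $\sigma$ be arbitrary and $C\subset(PS)_\sigma$ capturing. Let $C'$ be obtained from $C$ by
deleting all profiles with zero weak limit which are not in $\Cm$. Then $C'$ is capturing.
\end{proposition}

\begin{proof}
The set $C'$ is closed, by \eqref{lower} and since $\Cm$ is finite. For $u\in V_q(4\delta_q)$
let $\ell(u)\in[0,\infty]$ be the distance, in the maximum metric, from $[a_1,\dots,a_q]$ to the
elements of $\Cm$ with $q$ points. Only finitely many $q$ occur at energies near $\sigma$.

Let $O$ be a neighbourhood of $C'$. By Proposition \ref{p:keep} the set $C'$ contains all
elements of $\Cm$ of energy $\sigma$. So for some small $\eta$, which we take less than
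$\delta_q/2$ for the relevant $q$,
\begin{equation}\label{inO}
\{\omega\leq\eta,\ \ell\leq3\eta,\ |I-\sigma|\leq\eta\}\subset O.
\end{equation}
Otherwise letting $\eta\to0$ would produce a Palais-Smale sequence outside $O$ with profile in
$C'$. Take $\delta\leq\eta$ from Lemma \ref{l:stay} and consider the disjoint open sets
\[
O'=\{\omega<\delta,\ I<\sigma+\delta\},\qquad O''=O\cap\{\vartheta>2\}.
\]
Their union is a neighbourhood of $C$, by \eqref{lower}. Let $\gamma\leq\delta$ correspond to it
as in Definition \ref{d:cpi}. Given a $\sigma$-reducible $W$, there are then a deformation $\Psi$
and a time $s_0$ after which $\Psi$ follows its last field $G$ and
$\Psi(W,s)\subset O'\cup O''\cup\{I<\sigma-\gamma\}$. From time $s_0$ on we follow instead
\[
H=(1+\zeta\omega^{-2})\,G^\sharp.
\]
Here $\zeta\in[0,1]$ is locally Lipschitz, equals $1$ on $\{\vartheta\leq\frac12,\ \ell\geq\eta\}$
and vanishes off $\{\vartheta<1,\ \ell>\eta/2\}$. By Proposition \ref{p:ends} the factor
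$\zeta\omega^{-2}$ is bounded along each flow line of $G^\sharp$. So $H$ generates a semi-flow,
and it is tame because $\omega\to0$ implies $I'\to0$.

Consider the flow line of $H$ from $u\in\Psi(W,s_0)$, as long as $I\geq\sigma-\gamma$.
\begin{enumerate}
\item If $u\in O''$, then by connectedness the flow line of $G$ from $u$ stays in $O''$ while
$I\geq\sigma-\gamma$. There $H=G$, so our flow line stays in $O''\subset O$.
\item If $u\in O'$ and $\ell(u)\leq2\eta$, it stays in $O$ by Lemma \ref{l:stay} and \eqref{inO}.
\item If $u\in O'$ and $\ell(u)>2\eta$, it stays in $\{\zeta=1\}$ by Lemma \ref{l:stay}. There
$-\frac d{ds}I\gtrsim1$ by Proposition \ref{p:energy}, so it enters $\{I<\sigma-\gamma\}$ within
a time independent of $u$.
\end{enumerate}
Thus the new deformation keeps $W$ in $O\cup\{I<\sigma-\gamma\}$ for all large times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
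(i) By Proposition \ref{p:keep} every element of $\Cm$ of energy $\sigma$ lies in $M_\sigma$.
By Proposition \ref{p:remove} the set $M_\sigma'$ is capturing, and so is
$M_\sigma'\cap C=(M_\sigma\cap C)'$ for every capturing $C$. Thus $M_\sigma'$ is strongly
critical, and minimality gives $M_\sigma=M_\sigma'$.

(ii) This is Proposition \ref{p:index}. The sets $O_\eta$ contain no critical points by
\eqref{lower}.

(iii) A flow line of $\Phi$ has bounded speed, and $I''$ is bounded along it. If $\|I'\|$ stayed
away from zero at a sequence of times tending to infinity, it would do so on intervals of fixed
length, each of which costs a fixed amount of energy. Hence $I'\to0$. If the flow line tends
weakly to zero along a sequence of times, then $\omega\to0$ along a subsequence, and
Proposition \ref{p:ends} applies. Every element of $\Cm$ is attained by
Proposition \ref{p:keep}.
\end{proof}

\begin{thebibliography}{99}

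\bibitem{AB} M. Ahmedou, M. Ben Ayed, \emph{The Nirenberg problem on high dimensional half
spheres: the effect of pinching conditions}, arXiv:2012.12973.

\bibitem{B1} A. Bahri, \emph{Critical points at infinity in some variational problems}, Pitman
Research Notes in Mathematics 182, Longman, 1989.

\bibitem{B2} A. Bahri, \emph{An invariant for Yamabe-type flows with applications to
scalar-curvature problems in high dimension}, Duke Math. J. 81 (1996), 323--466.

\bibitem{BC} A. Bahri, J.-M. Coron, \emph{On a nonlinear elliptic equation involving the critical
Sobolev exponent: the effect of the topology of the domain}, Comm. Pure Appl. Math. 41 (1988),
253--294.

\bibitem{BE} G. Bianchi, H. Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. 100
(1991), 18--24.

\bibitem{Br} H. Brezis, \emph{On a characterization of flow-invariant sets}, Comm. Pure Appl.
Math. 23 (1970), 261--263.

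\bibitem{LP} J. Lee, T. Parker, \emph{The Yamabe problem}, Bull. Amer. Math. Soc. 17 (1987),
37--91.

\bibitem{MM1} A. Malchiodi, M. Mayer, \emph{Prescribing Morse scalar curvatures: blow-up
analysis}, Int. Math. Res. Not., arXiv:1812.09457.

\bibitem{MM2} A. Malchiodi, M. Mayer, \emph{Prescribing Morse scalar curvatures: subcritical
blowing-up solutions}, J. Differential Equations, arXiv:1812.09461.

\bibitem{Ma} R. H. Martin, \emph{Differential equations on closed subsets of a Banach space},
Trans. Amer. Math. Soc. 179 (1973), 399--414.

\bibitem{M} M. Mayer, \emph{Prescribing Morse scalar curvatures: critical points at infinity},
Adv. Calc. Var., doi:10.1515/acv-2019-0009, arXiv:1901.06409.

\bibitem{M2} M. Mayer, \emph{Prescribing scalar curvatures: non compactness versus critical
points at infinity}, arXiv:1903.04943.

\bibitem{Rey} O. Rey, \emph{The role of the Green's function in a non-linear elliptic equation
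involving the critical Sobolev exponent}, J. Funct. Anal. 89 (1990), 1--52.

\bibitem{St} M. Struwe, \emph{A global compactness result for elliptic boundary value problems
involving limiting nonlinearities}, Math. Z. 187 (1984), 511--517.

\end{thebibliography}
\end{document}
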